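\documentclass{amsart}
\usepackage{amssymb}
\title{The class-two Galois group of a global field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\VV}{{\mathfrak V}}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\sep}{{\mathrm{sep}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rec}{rec}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{LittleLemma}[subsubsection]{Lemma}
\newtheorem{Theorem}[subsubsection]{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[subsubsection]{Remark}

\begin{document}
\begin{abstract}
Let $K$ be a global field, let $\ell$ be a prime, and let $G$ be the Galois group of the maximal pro-$\ell$ extension of $K$ of nilpotency class two. We give a presentation of $G$ in which all but finitely many places of $K$ are replaced by the vertices of a universal labelled graph. The Grunwald--Wang special case is included. This answers a question of Koymans and Pagano. When neither $K$ nor any of its $\ell$-adic completions contains the $\ell$-th roots of unity, we also give complete invariants for $G$ and show that every isomorphism permutes the places.
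\end{abstract}
\maketitle

\section{Introduction}

Fix a prime number $\ell$ and a global field $K$. Say that a group has {\em class two} if its commutators are central, and let $G$ be the largest pro-$\ell$ quotient of class two of the absolute Galois group of $K$. Class field theory gives the abelianization $A$ of $G$, and by a theorem of Tate the commutator subgroup is $\bigwedge^2A$. These facts leave open the class of the extension, which involves the power residue symbols of all pairs of primes of $K$. Koymans and Pagano \cite{KP} found that for certain imaginary quadratic fields these symbols can be discarded in favor of a single universal graph. They asked \cite[\S1.5, Question 1]{KP} for an explicit description of $G$ for all $K$ and all $\ell$. We give one here. If $\ell$ is the characteristic of $K$, the maximal pro-$\ell$ Galois group is free of countable rank \cite[Ch.~VI, \S1]{NSW}, so we assume that it is not.

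The description runs as follows. Take a sufficiently large finite set $S$ of places. Let $P$ be the class-two coproduct of the local Galois groups at $S$, and put $E=\OO_S^\times\otimes\ZZ_\ell$. We consider graphs whose vertices carry labels $N_v$, $y_v$, $h_v$ and whose edges carry labels $\lambda_{vu}$, subject to four congruences. Such a graph is {\em generic} if it contains every permitted one-vertex extension of each of its finite subgraphs. The Presentation Theorem (\S\ref{thm:presentation}) says that, for any generic graph, $G$ is the class-two pro-$\ell$ group generated by $P$ and elements $x_v$, with relations
$$x_v^{N_v-1}=\Big[y_v\prod_{u\ne v}x_u^{\lambda_{vu}},\;x_v\Big],\qquad
\rho_e\cdot\prod_vx_v^{h_v(e)}\cdot c_e=1.$$
Here $e$ runs through a basis of $E$, and the $\rho_e$ are finitely many words in $P$. The factor $c_e$ is trivial, with two exceptions. One is the root of unity. The other occurs only in the Grunwald--Wang special case, where the graph must carry in addition a generic alternating form over $\FF_2$. Thus $G$ depends only on finitely generated data attached to $S$.

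We obtain more under the following hypothesis, which for a given number field holds for almost all $\ell$:
\begin{quote}
$(*)$ Neither $K$ nor any completion of $K$ at a place above $\ell$ contains a primitive $\ell$-th root of unity.
\end{quote}
Let $G_0$ be the largest quotient of $G$ unramified outside $\ell$; it is finitely generated. Let $\kappa$ be the pro-$\ell$ cyclotomic character, with image $1+\ell^d\ZZ_\ell$, and let $\delta$ be the Leopoldt defect (zero for a function field). The Classification Theorem (\S\ref{thm:classification}) says that for two fields satisfying $(*)$,
$$G\cong G'\iff \delta=\delta'\ \text{ and }\ (G_0,\kappa^\nu)\cong(G_0',\kappa')\ \text{ for some }\nu\in1+\ell^d\ZZ_\ell.$$
Its proof rests on the Shuffle Theorem (\S\ref{thm:shuffle}): every isomorphism $G\to G'$ permutes the tame inertia subgroups of the abelianizations. Whether all isomorphisms shuffle places in this way was also asked in \cite[\S1.5]{KP}, and the theorem covers the fields considered there for all odd $\ell$. As applications, the full class-two quotient of the absolute Galois group determines neither the class number of an imaginary quadratic field nor the genus of a function field.

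We do not obtain complete invariants when $(*)$ fails, and we say nothing about nilpotency class greater than two.

The abelian case goes back to Kubota \cite{Kubota}; see also \cite{AS,dSS}. Presentations by local generators and tame relations are classical \cite{Frohlich,Koch}, as is the use of Tate's theorem for nilpotent extensions \cite{Miyake}. The group $G$ for $K=\QQ$ was described by Berrevoets \cite{Berrevoets}. The closest earlier result is \cite[Thm.~1.2]{KP}. It treats imaginary quadratic fields of class number prime to $\ell$, with local restrictions when $\ell\le3$. From that paper we take the idea of combining the Chebotarev theorem with a back-and-forth argument. A matching of places that respects Hilbert symbols appears earlier in the theory of Witt equivalence \cite{PSCL}. In contrast with our results, the whole pro-$\ell$ Galois group determines a number field if $\ell=2$ or the field has a complex place, granted the weak $\ell$-adic Schanuel conjecture \cite{Shimizu}.

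For general $K$ a new difficulty arises. The relations coming from $E$ contain infinitely many commutator terms, and these are not recorded by the graph. We remove them by a central twist (Lemma~\ref{lem:extend}). This works for every relation except one in the special case. There we show that the surviving terms are themselves generic, by means of a reciprocity law of R\'edei type and the commutator calculation of Anderson \cite[\S\S3.3--3.4]{Anderson}.

\section{Group-theoretical preliminaries}

\subsection{Conventions}
Apart from Galois groups of infinite extensions named explicitly, groups are countably based pro-$\ell$ groups. Subgroups are closed and homomorphisms are continuous. The letters $m,n$ denote powers of $\ell$. Abelian groups are written additively, $C[m]$ is the $m$-torsion of $C$, and $\bigwedge^2C$ is the completed exterior square. For $\chi,\psi:C\to\ZZ/n$ put
$$(\chi\wedge\psi)(a\wedge b)=\chi(a)\psi(b)-\chi(b)\psi(a).$$

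If $H$ has class two, then $[g,g']=gg'g^{-1}g'^{-1}$ induces a surjection $\bigwedge^2H^{\ab}\to[H,H]$. We call $H$ {\em full} if this map is bijective. Given homomorphisms $f:Q\to H$ and $t:Q^{\ab}\to[H,H]$, the map $g\mapsto f(g)t(g)$ is again a homomorphism, the {\em twist} of $f$ by $t$.

\begin{Lemma}\label{lem:full}
Let $f:\Gamma\to H$ be a homomorphism of class-two groups. If $H$ is full and $f^{\ab}$ is bijective, then $f$ is bijective.
\end{Lemma}
\begin{proof}
The composite $\bigwedge^2\Gamma^{\ab}\to[\Gamma,\Gamma]\to[H,H]$ is bijective and its first arrow is surjective. So the second arrow is bijective, and the five lemma applies.
\end{proof}

\begin{Proposition}\label{prop:tate}
The group $G$ is full.
\end{Proposition}
\begin{proof}
This is well known; cf.\ \cite[\S1.4]{KP}. Tate's theorem \cite[Thm.~4]{Serre} says that $H^2(\Gal(K^{\sep}/K),\QQ_\ell/\ZZ_\ell)=0$. Hence transgression identifies the Pontryagin dual of $[G,G]$ with $H^2(A,\QQ_\ell/\ZZ_\ell)=\Hom(\bigwedge^2A,\QQ_\ell/\ZZ_\ell)$. Up to sign this map is dual to the commutator map.
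\end{proof}

\begin{Lemma}\label{lem:extend}
Let $E$ be a direct sum of cyclic $\ZZ_\ell$-modules with generators $e_0,\dots,e_k$. Let $E\to W$ be a homomorphism of abelian groups, and let $J_m$ be the kernel of $E/mE\to W/mW$. Let $C$ be an abelian group with dense torsion. A homomorphism $\gamma:E\to C$ factors through $W$ in each of the following cases.
\begin{enumerate}
\item $J_m=0$ for all $m$.
\item $\ell=2$, $e_0$ has infinite order, and there is a power $q$ of $2$ such that $J_m=0$ for $m\le q$, $J_m=\langle\frac m2e_0\rangle$ for $m>q$, and $\gamma(e_0)\in2C+C[q]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Every element of $C$ is the sum of a sequence of torsion elements tending to $0$. Treating one generator at a time, write $\gamma=\sum_i\gamma_i$, where $\gamma_i$ takes values in a finite cyclic group $\langle z_i\rangle$ and $z_i\to0$. In case (2) we can arrange that, for each $i$, either $\gamma_i(e_0)\in\langle2z_i\rangle$ or $qz_i=0$.

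Let $m$ be the order of $z_i$. Then $\gamma_i$ kills $J_m$, so it is a character of the image of $E$ in $W/mW$. By Pontryagin duality it extends to a homomorphism $t_i:W\to\langle z_i\rangle$. The series $\sum t_i$ converges uniformly and gives the factorization.
\end{proof}

\section{The graph of places}

\subsection{Standing notation}

\subsubsection{}
Put $B=[G,G]=\bigwedge^2A$, and let $\bar B$ be the closure of its torsion subgroup. For each place $v$ let $G_v$ be the class-two pro-$\ell$ Galois group of $K_v$, and fix a map $G_v\to G$. Identify $L_v=G_v^{\ab}$ with the $\ell$-adic completion of $K_v^\times$, uniformizers going to arithmetic Frobenius elements. Let $\mu_v$ be the torsion subgroup of $L_v$.

\subsubsection{}
Let $S$ be a finite nonempty set of places. We require that it contain the archimedean and $\ell$-adic places and that $\OO_S$ have class number prime to $\ell$. Let $V$ be the set of $v\notin S$ with $\mu_v\ne0$. For $v\in V$ let $N_v$ be the norm of $v$, and let $n_v=|\mu_v|$ be the $\ell$-part of $N_v-1$. Put
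$$E=\OO_S^\times\otimes\ZZ_\ell,\qquad L=\bigoplus_{v\in S}L_v,\qquad M=\prod_{v\in V}\mu_v,\qquad W=L\oplus M.$$
Class field theory gives an exact sequence $E\to W\to A\to0$. We write $j:E\to L$ for the first component of the first map.

\subsubsection{}
Let $\zeta$ generate the group of $\ell$-power roots of unity of $K$, and let $w$ be its order. Let $\kappa:A\to1+\ell\ZZ_\ell$ be the pro-$\ell$ part of the cyclotomic character; it kills $M$. The Hilbert symbols give a skew-symmetric pairing $L\times L\to\ZZ/w$ by the rule
$$\zeta^{\langle a,b\rangle}=\prod_{v\in S}a_v(b_v^{1/w})\big/b_v^{1/w}.$$

\subsection{Radicals and local powers}

\begin{LittleLemma}\label{lem:kummer}
Let $T\supseteq S$ be finite and let $w\mid n$. The Kummer characters $a\mapsto\tau(a^{1/n})/a^{1/n}$ of $\OO_T^\times$, for $\tau\in\Gal(K^{\sep}/K^{\ab})$, are exactly the characters that kill $\zeta$ and have order dividing $n/w$.
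\end{LittleLemma}
\begin{proof}
By Schinzel's theorem \cite[Thm.~2]{Schinzel}, an element $a\in K^\times$ has an $n$-th root in $K^{\ab}$ if and only if $a^w\in K^{\times n}$. For a $T$-unit this means that $a\in\langle\zeta\rangle(\OO_T^\times)^{n/w}$. Now apply Kummer duality over $K^{\ab}$.
\end{proof}

\subsubsection{}\label{sss:wang}
Suppose that $\ell=2$ and that $K$ is a number field. Let $q\ge4$ be the largest power of $2$ such that $\zeta_q+\zeta_q^{-1}\in K$, where $\zeta_q$ is a primitive $q$-th root of unity, and put
$$e_0=2+\zeta_q+\zeta_q^{-1}.$$
We are in the {\em special case} if none of $-1,e_0,-e_0$ is a square in $K$, while at each dyadic place at least one of them is a square. An example is $K=\QQ(\sqrt7)$. All other pairs $(K,\ell)$ make up the {\em ordinary case}.

By the Grunwald--Wang theorem \cite[Ch.~X, Thm.~1]{AT}, the elements of $K^\times$ that are $m$-th powers at all places form the group $K^{\times m}$. The only exception is the special case with $m>q$, when they form $K^{\times m}\cup e_0^{m/2}K^{\times m}$. So the groups $J_m$ for our map $E\to W$ are as in Lemma~\ref{lem:extend}(1) in the ordinary case, and as in Lemma~\ref{lem:extend}(2) in the special case. Whenever $J_m=0$, the group $A[m]$ is the image of $W[m]$.

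\subsection{Markings}
A {\em marking} of a place $v\in V$ consists of three choices:
\begin{itemize}
\item a generator $x_v$ of $\mu_v$ such that $x_v^{(N_v-1)/w}=\zeta$ in $K_v$;
\item a lifting $\tilde x_v$ of $x_v$ to the inertia subgroup of $G_v$;
\item an element $\pi_v\in\OO_{S\cup\{v\}}^\times\otimes\ZZ_\ell$ of valuation $1$ at $v$.
\end{itemize}
If $a$ is a unit at $v$, write its image in $L_v$ as $h_v(a)x_v$ with $h_v(a)\in\ZZ/n_v$. Let $-y_v$ be the image of $\pi_v$ in $L$, and put
$$\lambda_{vu}=-h_u(\pi_v),\qquad Y_v=y_v+\sum_{u\ne v}\lambda_{vu}x_u\in W.$$
By Artin reciprocity, $Y_v$ maps to a Frobenius element at $v$ in $A$. Hence $\kappa(y_v)=N_v$, and in $G$ we have
\begin{equation}\label{eq:tame}
\tilde x_v^{\,N_v-1}=Y_v\wedge x_v.
\end{equation}

\subsection{Labelled graphs}
A {\em labelled graph} is a countable set of vertices with the following data. Each vertex $v$ carries a power $n_v>1$ of $\ell$ and elements
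$$N_v\in\ZZ/n_v^2,\qquad y_v\in L/n_vL,\qquad h_v\in\Hom(E,\ZZ/n_v).$$
Each ordered pair $v\ne u$ carries an element $\lambda_{vu}\in\ZZ/\min(n_u,n_v)$. We require:
\begin{enumerate}
\item[(G1)] $N_v-1$ is $n_v$ times a unit, and $N_v\equiv\kappa(y)\bmod n_v^2$ for some lifting $y\in L$ of $y_v$.
\item[(G2)] $h_v(\zeta)\equiv(N_v-1)/w\bmod n_v$.
\item[(G3)] $h_v(e)\equiv\langle y_v,je\rangle\bmod w$ for all $e\in E$.
\item[(G4)] $\lambda_{uv}\equiv\lambda_{vu}+\langle y_v,y_u\rangle\bmod w$.
\end{enumerate}
Condition (G1) forces $w\mid n_v$, so the others make sense.

\begin{Proposition}\label{prop:chebotarev}
Every set of marked places is a labelled graph. Moreover, let $T\subset V$ be a finite set of marked places. Then every extension of the graph $T$ by one vertex $*$ is realized by infinitely many suitably marked places.
\end{Proposition}
\begin{proof}
Put $E_T=\OO_{S\cup T}^\times\otimes\ZZ_\ell=E\oplus\bigoplus_{u\in T}\ZZ_\ell\pi_u$. Let $A_T=(L\oplus\bigoplus_{u\in T}\mu_u)/E$, the largest quotient of $A$ unramified outside $S\cup T$. Fix $n>1$ divisible by $w$, and a primitive $n$-th root of unity $\xi$ with $\xi^{n/w}=\zeta$. For $\sigma\in\Gal(K^{\sep}/K(\xi))$ define $h_\sigma:E_T\to\ZZ/n$ by
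$$\sigma(a^{1/n})=\xi^{h_\sigma(a)}a^{1/n}.$$
If $\sigma$ has image $y+\sum_{u\in T}\lambda_ux_u$ in $A_T$, then
\begin{equation}\label{eq:hsigma}
\begin{aligned}
h_\sigma(\zeta)&\equiv(\kappa(y)-1)/w\bmod n,\\
h_\sigma(e)&\equiv\langle y,je\rangle\bmod w\qquad(e\in E),\\
h_\sigma(\pi_u)&\equiv-\langle y,y_u\rangle-\lambda_u\bmod w\qquad(u\in T).
\end{aligned}
\end{equation}
The first line is the action on a root of unity. The others give the action on $w$-th roots. For the last one, note that by skew-symmetry of the Hilbert symbol $x_u$ multiplies $\pi_u^{1/w}$ by $x_u^{-(N_u-1)/w}=\zeta^{-1}$.

Suppose that $\sigma$ is a Frobenius element at a prime above $v\notin S\cup T$, that $n_v=n$, and that $x_v^{(N_v-1)/n}\equiv\xi$ modulo this prime. Then $h_\sigma=h_v$ on $E_T$. Since $h_v(\pi_u)=-\lambda_{uv}$, formulas \eqref{eq:hsigma} become (G2)--(G4). This proves the first assertion.

Now let the vertex $*$ be given, and put $n=n_*$. Lift $y_*$ to $y\in L$ as in (G1). Lift $\lambda_{*u}$ to $\ZZ/n_u$ and $\lambda_{u*}$ to $\ZZ/n$. Extend $h_*$ to $E_T$ by $h_*(\pi_u)=-\lambda_{u*}$. Choose $\sigma$ that fixes the $\ell$-th roots of unity and has image $y+\sum\lambda_{*u}x_u$ in $A_T$. By (G1) it fixes $\xi$. By \eqref{eq:hsigma} and (G2)--(G4), the difference $h_*-h_\sigma$ kills $\zeta$ and vanishes modulo $w$. By Lemma~\ref{lem:kummer} we may multiply $\sigma$ by an element of $\Gal(K^{\sep}/K^{\ab})$ so that $h_\sigma=h_*$.

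By the Chebotarev theorem, infinitely many places $v$ have Frobenius $\sigma$ in any given finite Galois extension of $K$. Take this extension to contain the $n^2$-th roots of unity, the $n$-th roots of $E_T$, and the field cut out by $A_T/nA_T$. Then $N_v\equiv N_*\bmod n^2$. Choose $x_v$ by means of $\xi$ as above. Then $h_v=h_*$ on $E_T$, so $h_v$ and the $\lambda_{uv}$ are as required. Finally,
$$y_v+\sum_{u\in T}\lambda_{vu}x_u\equiv y+\sum_{u\in T}\lambda_{*u}x_u$$
modulo $n$ and the image of $E$. After multiplying $\pi_v$ by an element of $E$, this congruence holds modulo $n$ alone.
\end{proof}

\section{The Presentation Theorem}

\subsection{The core}\label{ss:core}
Let $B_1\subseteq\bar B$ be the subgroup generated by the groups $\mu_v\wedge A$ for $v\in V$, so that $B/B_1=\bigwedge^2(L/jE)$. Let $P$ be the coproduct of the $G_v$, $v\in S$, in the category of class-two groups. It is finitely generated, it maps to $G$, and $P^{\ab}=L$.

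Fix a {\em basis} of $E$. By this we mean $\zeta$ (if $w>1$) together with elements forming a basis modulo torsion. In the special case we include $e_0$, which is possible because $\pm e_0$ are not squares. For each basis element $e$ choose a lifting $\rho_e\in P$ of $je$ such that
\begin{equation}\label{eq:rho}
\rho_e\prod_{v\in V}\tilde x_v^{\,h_v(e)}\in B_1\qquad\text{in }G.
\end{equation}
In such products the exponents are integers in $[0,n_v)$, and the factors are taken in any fixed order. A choice exists because the left side always lies in $B$, and $[P,P]$ maps onto $B/B_1$. Condition \eqref{eq:rho} does not depend on the markings, since modulo $B_1$ each $\tilde x_v$ is central and killed by $n_v$. We call
$$\big(P,\;E,\;j,\;\kappa|_L,\;\zeta,\;\langle\cdot,\cdot\rangle,\;\{\rho_e\}\big)$$
a {\em core} of $K$. In the special case we shall add a few more items.

\subsection{Apparatus for the special case}
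Throughout this subsection we are in the special case, so $w=2$ and $\zeta=-1$.

\subsubsection{}
Let $X$ be the group of characters $A\to\FF_2$ that kill $A[q]$. By \S\ref{sss:wang}, these are the characters of $W$ that kill $E$ and $W[q]$. For $T\subset V$ let $X_T$ consist of those that kill $x_v$ for all $v\notin T$. The characters of $K(\sqrt{e_0})$ and $K(\sqrt{-1})$ are
$$\eta_0=\langle\cdot,je_0\rangle,\qquad\eta_1=\langle\cdot,j\zeta\rangle,$$
extended by zero on $M$. They are linearly independent. We have $\eta_0\in X$, because $K(\sqrt{e_0})$ is the first layer of a $\ZZ_2$-extension. Put $X_0=X\cap\langle\eta_0,\eta_1\rangle$.

Since $qe_0\in2qW$, we have
\begin{equation}\label{eq:e0}
e_0\in2W+W[q].
\end{equation}
In particular, for each $v\in V$, either $n_v\le q$ and $X$ kills $x_v$, or $n_v\ge2q$ and $h_v(e_0)$ is even.

\begin{LittleLemma}\label{lem:largeS}
If $S$ is large enough, then every element of $B_1$ killed by $\bigwedge^2X$ lies in $2\bar B+\bar B[q]$.
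\end{LittleLemma}
\begin{proof}
Let $U\subseteq D$ be the annihilators of $\bar B$ and of $2\bar B+\bar B[q]$ in the Pontryagin dual of $B$. The group $B/\bar B$ is finitely generated, so $U/2U$ is finite. Consider the map $\phi\mapsto2\phi$ from $D$ to $U/2U$. If $2\phi=2\phi_1$ with $\phi_1\in U$, then $\phi-\phi_1$ has order at most $2$ and kills $A[q]\wedge A$, so it lies in $\bigwedge^2X$. Thus $D$ is contained in the sum of $U$, $\bigwedge^2X$ and a finite group.

The group $U$ kills $B_1$. By continuity, the finite group kills $\mu_v\wedge A$ for almost all $v$. Once $S$ contains the exceptions, an element of $B_1$ killed by $\bigwedge^2X$ is killed by $D$.
\end{proof}

\subsubsection{}
Before choosing the $\rho_e$, we enlarge $S$ so that Lemma~\ref{lem:largeS} holds. We also arrange that each of $K(\sqrt{e_0})$ and $K(\sqrt{-1})$ is nonsplit at some place of $S$. Put
$$r=\rho_{e_0}\prod_v\tilde x_v^{\,h_v(e_0)}\in B_1,\qquad\Omega(\chi,\psi)=(\chi\wedge\psi)(r)\qquad(\chi,\psi\in X).$$
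By the dichotomy following \eqref{eq:e0}, the alternating form $\Omega$ does not depend on the order of the factors. A change of marking at $v$ changes $r$ by an element of $\mu_v\wedge A$. So the restriction of $\Omega$ to $X_T$ depends only on the markings in $T$.

Let $0\ne\psi\in X$ and let $F/K$ be the corresponding quadratic extension. By \eqref{eq:e0}, $e_0$ is everywhere a local norm from $F$. By the Hasse norm theorem it is the norm of some $\beta\in F$. The next lemma is a version of R\'edei's reciprocity law \cite{Redei}.

\begin{LittleLemma}\label{lem:redei}
Let $T_1\supseteq S$ be a finite set containing a place that does not split in $F$. Assume that outside $T_1$ the field $F$ is unramified and $\beta$ is a unit. Then there is an element $a\in\bigoplus_{v\in T_1}L_v$, independent of the markings outside $T_1$, such that
$$\Omega(\chi,\psi)=\chi(a)+\sum_{v\notin T_1,\ n_v\ge2q}\epsilon_v\,\chi(x_v)\qquad(\chi\in X).$$
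With $n=n_v$, the coefficients $\epsilon_v\in\FF_2$ are as follows.
\begin{itemize}
\item If $v$ splits in $F$, then $\epsilon_v=0$ if and only if $\beta$ is a square at the places above $v$.
\item If $v$ is inert, then $\epsilon_v=(h_v(e_0)-b)/n$. Here $b\in\ZZ/2n$ is defined by $\beta^{(N_v^2-1)/2n}\equiv\xi_2^{\,b}\bmod v$, where $\xi_2^2=x_v^{(N_v-1)/n}$.
\end{itemize}
\end{LittleLemma}
\begin{proof}
Let $H\subset G$ be the kernel of $\psi$. The character $\chi\wedge\psi$ factors through the subgroup $B/[H,H]$ of $H^{\ab}$. For the places $\VV$ of $F$ we have reciprocity maps $\rec_\VV:F_\VV^\times\to H^{\ab}$, and $\sum_\VV\rec_\VV\beta=0$. Let $r'$ be the product of the factors of $r$ that belong to $T_1$, including $\rho_{e_0}$. In $H^{\ab}$ we have $r=\omega+\sum_{v\notin T_1}\omega_v$, where
$$\omega=r'-\sum_{\VV\mid v\in T_1}\rec_\VV\beta,\qquad\omega_v=h_v(e_0)\tilde x_v-\sum_{\VV\mid v}\rec_\VV\beta.$$

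Choose $g\notin H$ in the local group at a nonsplit place of $T_1$. Each $\rec_\VV\beta$ is represented by an element of $G_v$, or by the conjugate of one under $g$. The class of that element in $L_v$ is the local norm of $\beta$. So $\omega$ is represented by a word in the $G_v$, $v\in T_1$, whose class in $\bigoplus_{T_1}L_v$ is zero. It therefore comes from $\bigwedge^2\bigoplus_{T_1}L_v$. Contracting with $\psi$ gives an element $a$ such that $(\chi\wedge\psi)(\omega)=\chi(a)$.

For $v\notin T_1$ the same reasoning and \eqref{eq:tame} show that $\omega_v\in\mu_v\wedge A$. So $v$ contributes nothing if $n_v\le q$. Suppose that $n=n_v\ge2q$.

If $v$ splits, the two reciprocity terms are $b\tilde x_v$ and $b'\,g\tilde x_vg^{-1}$. Here $b$ and $b'$ are the values of $h_v$ on the two images of $\beta$ in $K_v$. We have $b+b'\equiv h_v(e_0)\bmod n$, and $n\tilde x_v=0$ in $H^{\ab}$. Hence $\omega_v=-b'\,g\wedge x_v$, which contributes $b'\chi(x_v)$. Also $b\equiv b'\bmod2$.

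If $v$ is inert, the tame symbol of order $2n$ over $F_\VV$ gives $\rec_\VV\beta=b\tilde x_v$ with $b$ as stated. We have $b\equiv h_v(e_0)\bmod n$, so $b$ is even and the sign of $\xi_2$ does not matter. By \eqref{eq:tame}, $\omega_v$ is an odd multiple of $\frac{h_v(e_0)-b}{n}\,Y_v\wedge x_v$. Since $\psi(Y_v)=1$ and $\psi(x_v)=0$, it contributes $\epsilon_v\chi(x_v)$.
\end{proof}

\begin{LittleLemma}\label{lem:laws}
There are $a_0,a_1\in L$, independent of the markings, such that the following hold.
\begin{enumerate}
\item[(G5)] $\Omega$ vanishes on $X_\emptyset\times X_\emptyset$.
\item[(G6)] For all $\chi\in X$ and each $i\in\{0,1\}$ with $\eta_i\in X$,
$$\Omega(\chi,\eta_i)=\chi(a_i)+\sum_{n_v=2q}\chi(x_v)+i\sum_{n_v\ge2q}\frac{h_v(e_0)}2\,\chi(x_v).$$
\end{enumerate}
\end{LittleLemma}
\begin{proof}
(G5) holds because $r\in B_1$. For (G6) apply Lemma~\ref{lem:redei} with $T_1=S$. Every $v$ with $n_v\ge2q$ splits in both fields.

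For $\eta_0$ take $\beta=c\,(2+\zeta_{2q}+\zeta_{2q}^{-1})$. Here $c=\sqrt{-1}\,(1+\zeta_q)/(1-\zeta_q)$ is a unit of $K$ with $c^2=e_0/(4-e_0)$. The second factor of $\beta$ equals $\zeta_{2q}^{-1}(1+\zeta_{2q})^2$, so it is a nonsquare at $v$ exactly when $n_v=2q$. The factor $c$ contributes $\sum h_v(c)\chi(x_v)=\chi(jc)$, which we absorb into $a_0$.

For $\eta_1$ take $\beta=1+\zeta_q$. From $\beta^2=\zeta_qe_0$ we get
$$h_v(\beta)\equiv\frac{n_v}{2q}+\frac{h_v(e_0)}2\bmod2.\qedhere$$
\end{proof}

\subsubsection{}
In the special case the core includes $q$, $e_0$, $a_0$ and $a_1$. For any labelled graph put $M=\prod_v(\ZZ/n_v)x_v$ and $W=L\oplus M$, and map $E$ to $W$ by $j$ and the $h_v$. Then $X$ and $X_T$ make sense. Moreover $h_v(e_0)$ is even when $n_v\ge2q$, by (G1) and (G3).

From now on, {\em in the special case a labelled graph comes equipped with an alternating form $\Omega$ on $X$ satisfying} (G5) {\em and} (G6). A subgraph $T$ carries the restriction of $\Omega$ to $X_T$. By Lemma~\ref{lem:laws}, marked places still form a labelled graph.

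\subsection{Generic graphs and the statement of the theorem}

\subsubsection{}
A labelled graph $\Lambda$ is {\em generic} if, for each finite subgraph $T$, every one-vertex extension of $T$ is realized by a vertex of $\Lambda\setminus T$.

A generic graph can be built from the core alone, by adjoining vertices one at a time to meet these countably many demands. For this we need only enlarge a given extension $T\cup\{*\}$ to $T'\cup\{*\}$, for finite $T'\supseteq T$. For $u\in T'\setminus T$ put $\lambda_{*u}=0$ and choose $\lambda_{u*}$ by (G4). In the special case $X_{T'}$ has codimension at most one in $X_{T'\cup\{*\}}$. If the codimension is one, pick $\chi\notin X_{T'}$, lying in $X_{T\cup\{*\}}$ if possible. The linear form $\Omega(\chi,\cdot)$ is then prescribed on $X_T$, or else only on $X_0$ by (G6). Extend it arbitrarily to $X_{T'}$.

\subsubsection{}
Given $\Lambda$, let $Q$ be the class-two group generated by $P$ and by elements $x_v$ ($v\in\Lambda$) tending to $1$, with relations
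$$x_v^{N_v-1}=\Big[y_v\prod_{u\ne v}x_u^{\lambda_{vu}},\;x_v\Big].$$
These relations force $[x_v,Q]$ to be killed by $n_v$ and $x_v$ to be killed by $n_v^2$. So they do not depend on how the labels are lifted. We have $Q^{\ab}=W$. For each basis element $e$ of $E$ put
$$r_e=\rho_e\prod_vx_v^{h_v(e)}\in Q.$$
Choose elements $c_e\in M\wedge W\subseteq\bigwedge^2W$ as follows, and regard them as products of commutators in $Q$.
\begin{itemize}
\item If $w>1$, then $c_\zeta$ is such that $(r_\zeta c_\zeta)^w$ lies in the image of $E\wedge W$.
\item In the special case, $c_{e_0}$ is such that $(\chi\wedge\psi)(c_{e_0})=\Omega(\chi,\psi)$ for all $\chi,\psi\in X$.
\item All other $c_e$ are trivial.
\end{itemize}

\begin{Theorem}[Presentation Theorem]\label{thm:presentation}
Let $K$ be a global field and $\ell$ a prime different from its characteristic. Fix a core of $K$ and let $\Lambda$ be a generic graph. Then elements $c_e$ as above exist, and for every choice of them
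$$G\cong Q\big/\big\langle\!\big\langle\,r_ec_e:\ e\text{ in the basis of }E\,\big\rangle\!\big\rangle.$$
In particular, global fields with isomorphic cores have isomorphic groups $G$.
\end{Theorem}

\begin{Remark}
Suppose that $j$ is injective. This is always so for function fields, and for number fields it is Leopoldt's conjecture. Then $M\to A$ is injective, so \eqref{eq:rho} says just that $\rho_e$ dies in the largest quotient of $G$ unramified outside $S$. The words $\rho_e$ can then be read off from that finitely generated group. The theorem itself does not need this hypothesis.
\end{Remark}

\section{Proof of the Presentation Theorem}

\subsection{Reduction to a matching}\label{ss:reduction}
Suppose that the places in $V$ have been marked so that their labelled graph is isomorphic to $\Lambda$. By \eqref{eq:tame} there is a homomorphism $f:Q\to G$ that extends $P\to G$ and sends $x_v$ to $\tilde x_v$. By \eqref{eq:rho} we have $f(r_e)\in B_1$.

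The group $[Q,Q]$ modulo the image of $E\wedge W$ is a quotient of $\bigwedge^2A$, and $f$ maps it compatibly onto $B=\bigwedge^2A$. So this map is bijective. Therefore any $c_\zeta\in M\wedge W$ with $f(r_\zeta c_\zeta)=1$ is admissible, and such an element exists. In the special case, the elements of $\bigwedge^2X$ that kill $M\wedge W$ form $\bigwedge^2X_\emptyset$, so $c_{e_0}$ exists by (G5).

Now let the $c_e$ be any admissible choice. The elements $f(r_ec_e)$ lie in $B_1$, and $f(r_\zeta c_\zeta)$ is killed by $w$. Hence
$$\gamma(e)=-f(r_ec_e)$$
defines a homomorphism $\gamma:E\to\bar B$. In the special case $\chi\wedge\psi$ takes the value $\Omega(\chi,\psi)$ on both $f(r_{e_0})$ and $c_{e_0}$, so it kills $\gamma(e_0)$. By Lemma~\ref{lem:largeS} we then have $\gamma(e_0)\in2\bar B+\bar B[q]$.

In both cases Lemma~\ref{lem:extend} shows that $\gamma$ factors through a homomorphism $t:W\to\bar B$. The twist of $f$ by $t$ kills every $r_ec_e$. On abelianizations it induces the isomorphism $W/E\to A$. The theorem follows by Lemma~\ref{lem:full} and Proposition~\ref{prop:tate}.

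It remains to construct the matching.

\subsection{The matching in the ordinary case}
Enumerate $V$ and $\Lambda$. We build an increasing sequence of isomorphisms between finite sets of marked places and finite subgraphs of $\Lambda$.

At an odd step, take the first unmatched place and mark it in any way. Since $\Lambda$ is generic, the isomorphism extends to this place. At an even step, take the first unmatched vertex. By Proposition~\ref{prop:chebotarev} some new place can be marked so as to match it. The union of these isomorphisms is the required matching.

\subsection{The matching in the special case}
The odd steps are unchanged. At an even step we have a finite set $T$ of marked places and a new vertex $*$, and we must match $\Omega$ as well.

\subsubsection{}
There is nothing more to do unless some $\chi\in X_{T\cup\{*\}}$ has $\chi(x_*)=1$. In that case $n=n_*\ge2q$. Let $\psi_1,\dots,\psi_k$ be a basis of a complement to $X_0$ in $X_T$. By (G6) the values of $\Omega(\chi,\cdot)$ on $X_0$ match automatically. So it suffices to show that the values $\Omega(\chi,\psi_i)$ can be prescribed.

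For each $\psi_i$ choose $F_i$ and $\beta_i$ as in Lemma~\ref{lem:redei}. Choose one set $T_1\supseteq S\cup T$ that serves for all $i$. Let $K'$ be the field generated over $K^{\ab}$ by the $2n$-th roots of the $T_1$-units.

\subsubsection{}\label{sss:independent}
We claim that the $\beta_i$ are independent modulo squares in $K'$.

Let $z\in K^{\ab\times}$ have a square class invariant under Galois, say $\sigma z=k_\sigma^2z$ with $k_\sigma\in K^{\ab}$. The commutator $[\sigma,\tau]$ multiplies $\sqrt z$ by
$$\frac{\sigma k_\tau/k_\tau}{\tau k_\sigma/k_\sigma}\in\{\pm1\}.$$
This defines an alternating $\FF_2$-valued form $\mathbf D(z)$ on $A$, which is additive in the square class of $z$. The calculation is that of \cite[\S\S3.3--3.4]{Anderson}, where $K=\QQ$.

For $z=\sqrt e$ with $e\in K^\times$ we can take $k_\sigma\in\{1,\sqrt{-1}\}$. For $z=\beta_i$ we can take $k_\sigma\in\{1,\sqrt{e_0}/\beta_i\}$. Writing $\chi_e$ for the character of $K(\sqrt e)$, we find
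$$\mathbf D(\sqrt e)=\chi_e\wedge\eta_1,\qquad\mathbf D(\beta_i)=\psi_i\wedge\eta_0.$$

By Lemma~\ref{lem:kummer}, every extension of $K^{\ab}$ of degree at most $2$ in $K'$ is generated by a fourth root of a $T_1$-unit $e$. Suppose that a nonempty product of distinct $\beta_i$ is a square in $K'$, and let $\psi$ be the sum of the corresponding $\psi_i$. Then $\psi\wedge\eta_0=\chi_e\wedge\eta_1$ for some $e$. Hence $\psi\wedge\eta_0\wedge\eta_1=0$, so $\psi\in X_0$. This contradiction proves the claim.

\subsubsection{}
Let $\sigma$ and $\xi$ be as in the proof of Proposition~\ref{prop:chebotarev}, and let $\tau\in\Gal(K^{\sep}/K')$. Take places $v,v'\notin T_1$ with Frobenius elements $\sigma$ and $\sigma\tau$ in a large finite Galois extension. This extension is to contain the one used in that proof, and the $2n$-th roots of the $\beta_i$ and of the $T_1$-units. Mark $v$ and $v'$ as in that proof, so that both realize the labels of $*$. Mark the remaining places provisionally. Let $\chi$ and $\chi'$ be the two characters of $A$ that correspond to the given character of the graph. We show that
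\begin{equation}\label{eq:flip}
(-1)^{\Omega(\chi',\psi_i)-\Omega(\chi,\psi_i)}=\tau\sqrt{\beta_i}\big/\sqrt{\beta_i}.
\end{equation}

Apply Lemma~\ref{lem:redei}. The image of $a$ in $A$ is a combination of elements of $L$ and of the $x_u$ and $Y_u$ for $u\in T_1\setminus S$. Since $\tau$ fixes the $n$-th roots of $\pi_u$, we have $h_v(\pi_u)=h_{v'}(\pi_u)$. Hence $\chi(a)=\chi'(a)$, and the exponent in \eqref{eq:flip} is $\epsilon_{v'}-\epsilon_v$.

If $\psi_i(\sigma)=0$, both places split in $F_i$. Then $\epsilon_v$ and $\epsilon_{v'}$ record the actions of $\sigma$ and $\sigma\tau$ on $\sqrt{\beta_i}$, and \eqref{eq:flip} is clear.

If $\psi_i(\sigma)=1$, both places are inert. Let $\alpha^{2n}=\beta_i$ and write $\tau\alpha=\vartheta\alpha$. The product $\alpha\cdot\sigma\alpha$ is a $2n$-th root of $e_0$, so $\tau\sigma\alpha=\vartheta^{-1}\sigma\alpha$. Since $\kappa(\sigma)\equiv1+n\bmod2n$, we get
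$$(\sigma\tau)^2\alpha=\vartheta^{\kappa(\sigma)(\kappa(\sigma)-1)}\sigma^2\alpha=\vartheta^n\sigma^2\alpha.$$
The integers $b$ of Lemma~\ref{lem:redei} for $v$ and $v'$ are defined by $\xi_2^{\,b}=\sigma^2\alpha/\alpha$ and $\xi_2^{\,b}=(\sigma\tau)^2\alpha/\alpha$ respectively. They agree if $\vartheta^n=1$ and differ by $n$ otherwise. As $\vartheta^n=\tau\sqrt{\beta_i}/\sqrt{\beta_i}$, this proves \eqref{eq:flip}.

By \S\ref{sss:independent}, we can choose $\tau$ to make the signs in \eqref{eq:flip} arbitrary. So some $v'$ matches $*$, form included. This finishes the proof of the Presentation Theorem.

\section{Isomorphisms}

\subsection{The setting}\label{ss:setting}
In this section all fields satisfy $(*)$. Thus $\ell$ is odd, $w=1$, and (G2)--(G4) are vacuous. By the Chebotarev theorem we can choose $S$ so that $\mu_v=0$ for all $v\in S$. Then $E$ and $L$ are free $\ZZ_\ell$-modules. The group $P$ is free of class two, since the local pro-$\ell$ Galois groups are free \cite[Ch.~VII, \S5]{NSW}. The rank of $\ker j$ is $\delta$. We mark the places so that their graph is generic.

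We have $G_0=G/R$, where $R$ is the normal subgroup generated by the $\tilde x_v$. It contains $B_1$. Choose $c_e'\in M\wedge W$ with $f(r_ec_e')=1$. Lemma~\ref{lem:full} shows that $f$ induces an isomorphism $Q/\langle\!\langle r_ec_e'\rangle\!\rangle\to G$. Killing the $x_v$ gives
\begin{equation}\label{eq:G0}
G_0=P/\langle\!\langle\rho_e\rangle\!\rangle.
\end{equation}
Put $A_0=G_0^{\ab}$ and $Z_v=\frac{n_v}{N_v-1}Y_v$, so that $\tilde x_v^{\,n_v}=Z_v\wedge x_v$. Objects attached to a second field $K'$ carry a prime.

\subsection{Isomorphisms shuffle places}

\begin{Theorem}[Shuffle Theorem]\label{thm:shuffle}
Let $\varphi:G\to G'$ be an isomorphism. There is a bijection $v\mapsto v'$ from $V$ to $V'$ such that, in $A'$,
$$\varphi(\mu_v)=\mu_{v'},\qquad\varphi(Z_v)\equiv Z_{v'}\bmod(n_vA'+\mu_{v'}).$$
Two isomorphisms that agree on $A$ are twists of each other.
\end{Theorem}
\begin{proof}
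The last assertion is immediate. Any character of a finite sum of groups $\mu_u$ extends to $A$. Indeed, by genericity there is one further place $s$ whose $h_s$ cancels the values of the character on $E$. So such finite sums are direct summands of $A$.

Since $\ell$ is odd, raising a lifting to the $n$-th power defines a homomorphism $\theta_n:A[n]\to B/nB$. Suppose that $a\in A$ generates a direct summand of order $n>1$, and that
\begin{equation}\label{eq:eigen}
\theta_n(a)\in a\wedge A+nB.
\end{equation}
The element $x_v$ has these properties for $n=n_v$. We claim that conversely $a$ generates some $\mu_v$.

By \S\ref{sss:wang} we can write $a=\sum a_ux_u$ with integers $a_u$ such that $n_u\mid na_u$. Then
$$\theta_n(a)=\sum_ub_u\,Z_u\wedge x_u,\qquad b_u=na_u/n_u.$$
Some character $A\to\ZZ/n$ takes the value $1$ on $a$. So there is a place $v$ with $n_v=n$ and $\ell\nmid a_v$. Let $u\ne v$, and put $c=\max(1,n/n_u)$ and $c'=-ca_u/a_v\in\ZZ/n$. By genericity there are further places $s,s'$ with $n_s=n_{s'}\ge n^2$ and the following properties:
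\begin{itemize}
\item $h_s\equiv-ch_u-c'h_v\bmod n$ and $h_{s'}=0$;
\item the labels $\lambda_{st}$ and $\lambda_{s't}$ vanish for $t\in\{u,v,s,s'\}$, where defined;
\item $\lambda_{us'}$ and $\lambda_{vs'}$ have any prescribed values.
\end{itemize}
Define $\chi,\psi:W\to\ZZ/n$ by
$$\chi(x_u)=c,\qquad\chi(x_v)=c',\qquad\chi(x_s)=1,\qquad\psi(x_{s'})=1,$$
and by zero on $L$ and on the other generators. Both characters kill $E$. Both kill $a$, because $n$ divides $a_s$ and $a_{s'}$. Both kill $Z_s$ and $Z_{s'}$. So \eqref{eq:eigen} gives
$$0=(\chi\wedge\psi)(\theta_n(a))=-cb_u\,\psi(Z_u)+ca_u\,\psi(Z_v).$$
Taking $(\lambda_{us'},\lambda_{vs'})$ to be $(0,1)$ and then $(1,0)$, we get $ca_u\equiv cb_u\equiv0\bmod n$. The first congruence gives $n_u\mid a_u$ when $n_u\le n$, and the second gives it when $n_u>n$. This proves the claim.

Applying the claim to $\varphi$ and $\varphi^{-1}$ gives the bijection. Comparing $\theta_n$ on the two sides shows that $(\varphi(Z_v)-Z_{v'})\wedge x_{v'}\in nB'$, where $n=n_v$. Contracting with a character $A'\to\ZZ/n$ that takes the value $1$ on $x_{v'}$ gives the stated congruence.
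\end{proof}

\subsection{Complete invariants}

\begin{Theorem}[Classification Theorem]\label{thm:classification}
The groups $G$ and $G'$ are isomorphic if and only if $\delta=\delta'$ and there is an isomorphism $\varphi_0:G_0\to G_0'$ such that $\kappa'\circ\varphi_0=\kappa^\nu$ for some $\nu\in1+\ell^d\ZZ_\ell$.
\end{Theorem}

\begin{proof}[Proof of necessity]
First we show that the torsion of $B$ lies in $B_1$. The dual of $B/B_1$ is generated by the characters $\frac1n\chi\wedge\psi$ with $\chi,\psi:A_0\to\ZZ/n$. The torsion of $A$ lies in the image of $M$. So for every $m$ the characters $\chi,\psi$ lift to $\tilde\chi,\tilde\psi:A\to\ZZ/mn$. Then $\frac1n\chi\wedge\psi=m\cdot\frac1{mn}\tilde\chi\wedge\tilde\psi$, and this kills $B[m]$.

Let $\varphi:G\to G'$ be an isomorphism. By the Shuffle Theorem, $\varphi(\tilde x_v)$ is a power of $\tilde x_{v'}$ times an element of $B'$. This element is torsion, because $\tilde x_v$ and $\tilde x_{v'}$ have finite order. Thus $\varphi(R)\subseteq R'$, and by symmetry $\varphi$ induces an isomorphism $\varphi_0:G_0\to G_0'$. The Shuffle Theorem also identifies the kernels of $M\to A$ and $M'\to A'$. These are isomorphic to $\ker j$ and $\ker j'$, so $\delta=\delta'$.

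Since $\ell^d=\min n_v$, we have $d=d'$. Put $k=\ell^{-d}\log\kappa$, a surjection $A_0\to\ZZ_\ell$. Let $n\ge\ell^d$. By (G1) and genericity, the images of the $Z_v$ with $n_v=n$ form exactly the set
$$\{z\in A_0/nA_0:\ k(z)\equiv n/\ell^d\bmod n\}.$$
The map $\varphi_0$ respects these sets for all $n$. Taking differences of their elements, we see that $k'\circ\varphi_0=\nu k$ for a unit $\nu$. Then $\nu n/\ell^d\equiv n/\ell^d\bmod n$, so $\nu\equiv1\bmod\ell^d$.
\end{proof}

\begin{proof}[Proof of sufficiency]
Enlarge $S$ or $S'$ by places with $\mu_v=0$ until $L$ and $L'$ have the same rank. Since $\delta=\delta'$, the modules $E$ and $E'$ then also have the same rank. By Gasch\"utz's lemma \cite[Lemma 17.7.2]{FJ}, a tuple of $t$ generators of a quotient of a $t$-generated profinite group lifts to a tuple of generators. So $\varphi_0$ lifts to an isomorphism $P\to P'$, which we use to identify the two groups.

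Let $\bar P$ be the quotient of $P$ by the image of $jE\wedge L$. It is the same for both fields, since $jE=\ker(L\to A_0)$. The map $e\mapsto\rho_e$ extends to a homomorphism $\rho$ from $E$ to the center of $\bar P$. By \eqref{eq:G0} its image is $\ker(\bar P\to G_0)$, and the same holds for $\rho'$. By Gasch\"utz's lemma again, we can identify $E$ with $E'$ so that $\rho=\rho'$. Then also $j=j'$.

Condition \eqref{eq:rho} is multiplicative in $e$ and depends only on the image of $\rho_e$ in $\bar P$. So we may use the same basis and the same words $\rho_e$ for both fields. The two cores now differ only in that $\kappa'=\kappa^\nu$.

The character $\kappa$ enters the presentation only through (G1). The congruence there says that $N_v\equiv\kappa(y_v)\bmod\ell^dn_v$. Since $\kappa(y_v)\equiv1\bmod n_v$, it is unchanged when $\kappa$ is replaced by $\kappa^\nu$. The Presentation Theorem gives $G\cong G'$.
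\end{proof}

\begin{Remark}\label{rem:free}
Suppose that $\delta=0$ and that $A_0$ is torsion-free; equivalently, $E/\ell E\to L/\ell L$ is injective. Then $G_0$ is free of class two, by \eqref{eq:G0}. So $G$ depends only on $d$ and the rank of $A_0$.
\end{Remark}

\begin{Remark}
The fields $\QQ(\sqrt{-11})$, $\QQ(\sqrt{-59})$ and $\QQ(\sqrt{-83})$ have class numbers $1$, $3$ and $3$. Their full class-two Galois groups are nevertheless isomorphic. It suffices to check this one prime at a time.

For $\ell=2$ it follows from \cite[Thm.~1.2]{KP}, since the class numbers are odd and $2$ is inert. For odd $\ell$ prime to the class number, $A_0\cong\ZZ_\ell^2$ and Remark~\ref{rem:free} applies with $d=1$.

For $\ell=3$ and the last two fields, let $S$ consist of the places above $3$ and $\infty$. Then $E$ is generated by $3$ and by $\alpha=(7+\sqrt{-59})/2$, respectively $\alpha=(5+\sqrt{-83})/2$. The element $\alpha$ has norm $27$. At one of the two places above $3$ it is congruent to $7$, respectively $5$, modulo $9$, so it is not a cube there. Thus $E/3E\to L/3L$ is injective, and Remark~\ref{rem:free} applies again.
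\end{Remark}

\begin{Remark}
Let $K$ be a function field with constant field $\FF_2$ whose class number is a power of $2$. Then $G_0\cong\ZZ_\ell$ for every odd $\ell$. So $K$ has the same full class-two Galois group as $\FF_2(t)$. The curve $y^2+y=x^3+x+1$ gives an example of genus one.
\end{Remark}

\begin{thebibliography}{99}
\bibitem{Anderson} G.~W. Anderson, {\em Kronecker-Weber plus epsilon}, Duke Math. J. \textbf{114} (2002), 439--475.
\bibitem{AS} A. Angelakis and P. Stevenhagen, {\em Imaginary quadratic fields with isomorphic abelian Galois groups}, ANTS X, Open Book Ser. \textbf{1} (2013), 21--39.
\bibitem{AT} E. Artin and J. Tate, {\em Class field theory}, Benjamin, 1968.
\bibitem{Berrevoets} O. Berrevoets, {\em Galois groups of maximal class-2 field extensions}, Master's thesis, Leiden, 2020.
\bibitem{dSS} B. de Smit and P. Solomatin, {\em On abelianized absolute Galois group of global function fields}, arXiv:1703.05729.
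\bibitem{FJ} M. Fried and M. Jarden, {\em Field arithmetic}, 3rd ed., Springer, 2008.
\bibitem{Frohlich} A. Fr\"ohlich, {\em Central extensions, Galois groups, and ideal class groups of number fields}, Contemp. Math. \textbf{24}, Amer. Math. Soc., 1983.
\bibitem{Koch} H. Koch, {\em Galois theory of $p$-extensions}, Springer, 2002.
\bibitem{KP} P. Koymans and C. Pagano, {\em Two-step nilpotent extensions are not anabelian}, arXiv:2301.10342.
\bibitem{Kubota} T. Kubota, {\em Galois group of the maximal abelian extension over an algebraic number field}, Nagoya Math. J. \textbf{12} (1957), 177--189.
\bibitem{Miyake} K. Miyake, {\em The arithmetic structure of the Galois group of the maximal nilpotent extension of an algebraic number field}, Proc. Japan Acad. Ser. A \textbf{67} (1991), no.~2.
\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, {\em Cohomology of number fields}, 2nd ed., Springer, 2008.
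\bibitem{PSCL} R. Perlis, K. Szymiczek, P.~E. Conner and R. Litherland, {\em Matching Witts with global fields}, Contemp. Math. \textbf{155} (1994), 365--387.
\bibitem{Redei} L. R\'edei, {\em Ein neues zahlentheoretisches Symbol mit Anwendungen auf die Theorie der quadratischen Zahlk\"orper I}, J. Reine Angew. Math. \textbf{180} (1939), 1--43.
\bibitem{Schinzel} A. Schinzel, {\em Abelian binomials, power residues and exponential congruences}, Acta Arith. \textbf{32} (1977), 245--274.
\bibitem{Serre} J.-P. Serre, {\em Modular forms of weight one and Galois representations}, in Algebraic number fields (Durham, 1975), Academic Press, 1977, 193--268.
\bibitem{Shimizu} R. Shimizu, {\em The pro-$p$ anabelian geometry of number fields with a complex prime}, arXiv:2612.29355.
\end{thebibliography}
\end{document}
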